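\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Res}{Res}
\newcommand{\ii}{\mathrm{i}}

\numberwithin{equation}{section}

\begin{document}

\title[Biharmonic curves in Sasakian space forms]{Classification and explicit formulas for all biharmonic curves in Sasakian space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in a Sasakian space form of any dimension with $\varphi$-sectional curvature $c\neq 1$, every proper-biharmonic curve makes a constant angle with the Reeb vector field. We then classify these curves up to congruence and give their parametric equations in the three model spaces. All of them are orbits of one-parameter groups and helices of order at most $7$. Finally, we show that the flow of the Reeb vector field preserves the biharmonicity of integral submanifolds in any Sasakian manifold, and we describe the proper-biharmonic Legendre curves and Hopf cylinders in the deformed spheres $\mathbb{S}^{7}$.
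\end{abstract}


\maketitle

\section{Introduction}

A map $\phi:(M,g)\to(N,h)$ between Riemannian manifolds is called \textit{biharmonic} when it is critical for the \textit{bienergy} $E_{2}(\phi)=\frac{1}{2}\int_{M}|\tau(\phi)|^{2}\,v_{g}$. Here $\tau(\phi)=\trace\nabla d\phi$ is the tension field, whose vanishing defines the \textit{harmonic maps} (\cite{ES}). By the first variation formula of G.~Y.~Jiang (\cite{Jiang}), biharmonicity amounts to
$$
\tau_{2}(\phi)=-\Delta\tau(\phi)-\trace R^{N}(d\phi,\tau(\phi))d\phi=0.
$$
The solutions with $\tau(\phi)\not\equiv 0$ are said to be \textit{proper-biharmonic}.

The proper-biharmonic curves of the Euclidean spheres were determined by R.~Caddeo, S.~Montaldo and C.~Oniciuc (\cite{CMO}). For the Sasakian space forms $N^{2n+1}(c)$ with $c\neq 1$, the problem has been solved in dimension three. The Legendre curves were treated by J.~Inoguchi in \cite{Ino}, and arbitrary curves by R.~Caddeo, S.~Montaldo, C.~Oniciuc and P.~Piu in \cite{CMOP} (see also \cite{COP}) and by J.~T.~Cho, J.~Inoguchi and J.-E.~Lee in \cite{CIL}.

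In higher dimensions, D.~Fetcu and C.~Oniciuc characterized in \cite{FO} the proper-biharmonic Legendre curves by conditions on their Frenet frames. Their result has four cases, and they found the parametric equations in the first three. In the fourth, the curves of osculating order $4$ were studied in \cite{FO2}. D.~Fetcu gave in \cite{F2} a similar characterization for the curves which are assumed to make a constant angle with the Reeb vector field $\xi$, and proved that this assumption holds when $\nabla_{T}T$ is orthogonal or parallel to $\varphi T$. Examples in the Heisenberg groups can be found in \cite{F1} and \cite{F2}.

The purpose of this paper is to classify all proper-biharmonic curves of $N^{2n+1}(c)$, for every $n$ and every $c\neq 1$, with no hypothesis on the angle or on the Frenet frame. The key fact is that the angle with $\xi$ is always constant (Theorem \ref{t:angle}). It follows that a proper-biharmonic curve is determined by three numbers, and that the admissible triples are those for which an explicit $3\times 3$ matrix is positive semidefinite and of rank at most $n$ (Theorem \ref{t:class}). From this we obtain the exact range of the angle (Theorem \ref{t:range}) and the parametric equations of all the curves (Theorems \ref{t:quadric} and \ref{t:heis}). In particular, the fourth case of \cite{FO} is completely solved. It consists of helices of orders $4$, $5$, $6$ and $7$ (Theorem \ref{t:legendre}), so the non-helical curves envisaged there do not exist. We also remove the curvature and regularity hypotheses from the construction of biharmonic anti-invariant submanifolds given in \cite{FO} (Theorem \ref{t:flow}).

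The reader may consult \cite{MO} for background on biharmonic maps.

\noindent\textbf{Conventions.} All objects are smooth and all manifolds are connected. Curves are defined on open intervals and are parametrized by arc length. Hermitian products $\langle\,,\rangle$ are linear in the first argument, and a system of vectors is \textit{unitary} if it is orthonormal for such a product.

\section{Preliminaries}

\subsection{Sasakian manifolds}

We follow \cite{Blair}. A \textit{Sasakian manifold} is a contact metric manifold $(N^{2n+1},\varphi,\xi,\eta,g)$ on which
\begin{equation}\label{e:sasaki}
(\nabla_{X}\varphi)Y=g(X,Y)\xi-\eta(Y)X,\qquad \nabla_{X}\xi=-\varphi X.
\end{equation}
The tensor field $\varphi$ is skew-symmetric, $g(\varphi X,\varphi Y)=g(X,Y)-\eta(X)\eta(Y)$, and $\xi$ is a unit Killing vector field. An \textit{automorphism} of $N$ is a diffeomorphism preserving $(\varphi,\xi,\eta,g)$, and two curves are \textit{congruent} if they differ by an automorphism.

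If the $\varphi$-sectional curvature is a constant $c$, then $N=N^{2n+1}(c)$ is a \textit{Sasakian space form}. Throughout the paper we put
$$
k=\frac{c-1}{4},\qquad \delta=\frac{c+3}{4}=1+k.
$$
With this notation, the curvature tensor field is
\begin{equation}\label{e:curv}
\begin{aligned}
R(X,Y)Z={}&\delta\{g(Z,Y)X-g(Z,X)Y\}+k\{\eta(Z)\eta(X)Y-\eta(Z)\eta(Y)X\\
&+g(Z,X)\eta(Y)\xi-g(Z,Y)\eta(X)\xi\\
&+g(Z,\varphi Y)\varphi X-g(Z,\varphi X)\varphi Y+2g(X,\varphi Y)\varphi Z\}.
\end{aligned}
\end{equation}

The contact distribution $\mathcal{D}=\ker\eta$ is a Hermitian vector bundle, with $\ii Y=\varphi Y$ and $\langle Y,Z\rangle=g(Y,Z)+\ii\, g(Y,\varphi Z)$. Let $\gamma$ be a curve with tangent vector field $T=X+u\xi$, $X\in\mathcal{D}$. For a section $Y$ of $\mathcal{D}$ along $\gamma$, denote by $DY$ the $\mathcal{D}$-component of $\nabla_{T}Y$. By \eqref{e:sasaki}, $D$ is a complex linear metric connection and
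\begin{equation}\label{e:D}
\nabla_{T}Y=DY+g(Y,\ii X)\xi,\qquad \nabla_{T}\xi=-\ii X.
\end{equation}

\subsection{The model spaces}

For $\delta\neq 0$, endow $\mathbb{C}^{n+1}$ with the Hermitian form $\langle z,z\rangle=\frac{\delta}{|\delta|}|z^{0}|^{2}+|z^{1}|^{2}+\dots+|z^{n}|^{2}$, and consider
$$
\Sigma(c)=\{z:\langle z,z\rangle=1/\delta\},\qquad \eta=\operatorname{Im}\langle z,dz\rangle,\qquad \xi=-\ii\delta z.
$$
The Hermitian structure of $\mathcal{D}_{z}=z^{\perp}$ is the one induced from $\mathbb{C}^{n+1}$, and this determines $\varphi$ and $g$. If $c>-3$, the map $z\mapsto\sqrt{\delta}z$ identifies $\Sigma(c)$ with the unit sphere $\mathbb{S}^{2n+1}$ carrying Tanno's deformed structure, for which
$$
\eta=a\eta_{0},\qquad g=ag_{0}+a(a-1)\eta_{0}\otimes\eta_{0},\qquad a=1/\delta,
$$
where $\eta_0$ and $g_0$ are the canonical contact form and metric. We denote this space by $\mathbb{S}^{2n+1}(c)$.

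For $\delta=0$ we take the Heisenberg group $\mathbb{R}^{2n+1}(-3)=\mathbb{C}^{n}\times\mathbb{R}$, with
$$
\eta=dt+\operatorname{Im}\langle z,dz\rangle,\qquad \xi=\frac{\partial}{\partial t},\qquad g=|dz|^{2}+\eta\otimes\eta,
$$
and we identify $\mathcal{D}$ with $\mathbb{C}^{n}$ by projection.

Let $\widetilde{N}^{2n+1}(c)$ be $\mathbb{S}^{2n+1}(c)$, $\mathbb{R}^{2n+1}(-3)$ or the universal covering of $\Sigma(c)$, according as $c>-3$, $c=-3$ or $c<-3$. These are the complete simply connected Sasakian space forms, and every $N^{2n+1}(c)$ is locally isomorphic to $\widetilde{N}^{2n+1}(c)$ (\cite{Tanno}, \cite{Blair}). The automorphism group of $\widetilde{N}^{2n+1}(c)$ acts simply transitively on the bundle of unitary frames of $\mathcal{D}$.

In all three models we have
\begin{equation}\label{e:Dmodel}
DY=Y'+\delta\langle Y,X\rangle z+\ii kuY,
\end{equation}
where $Y'$ is the ordinary derivative. Indeed, the first two terms form the $\mathcal{D}$-component of $Y'$. In the directions of $\mathcal{D}$, both this component and $D$ give the lift of the Levi-Civita connection of the orbit space of $\xi$. In the direction of $\xi$, a section $Y$ invariant under the flow satisfies $\nabla_{\xi}Y=\nabla_{Y}\xi=-\ii Y$, while its ordinary derivative is $-\ii\delta Y$. The difference accounts for the last term.

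\section{Biharmonic curves in Sasakian space forms}

\begin{definition}
A curve is a \textit{helix of order $m$} if there are orthonormal vector fields $F_{1}=T,F_{2},\dots,F_{m}$ along it and positive constants $\kappa_{1},\dots,\kappa_{m-1}$ such that $\nabla_{T}F_{j}=-\kappa_{j-1}F_{j-1}+\kappa_{j}F_{j+1}$ for $1\leq j\leq m$, where $\kappa_{0}=\kappa_{m}=0$. Thus circles are the helices of order $2$.
\end{definition}

Let $\gamma:I\to N^{2n+1}(c)$ be an arbitrary curve. We set
$$
T=\gamma',\qquad A=\nabla_{T}T,\qquad B=\nabla_{T}A,
$$
and we consider the functions
$$
u=\eta(T),\qquad f=g(A,\varphi T),\qquad \kappa=|A|,
$$
$$
\sigma=1-u^{2},\qquad \mu=1+k\sigma=\delta-ku^{2}=u^{2}+\delta\sigma.
$$
Since $\eta(A)=u'$, formula \eqref{e:curv} turns the biharmonic equation $\nabla_{T}B=R(T,A)T$ into
\begin{equation}\label{e:bih}
\nabla_{T}B=-\mu A-kuu'T+ku'\xi-3kf\varphi T.
\end{equation}

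We first extract from \eqref{e:bih} a closed system for $u$ and $f$. Its second equation comes from computing $(|B|^{2})'$ in two ways, a device used for the second Frenet curvature in \cite{CMOP}, \cite{FO} and \cite{F2}.

\begin{lemma}\label{l:system}
If $\gamma$ is biharmonic, then $\kappa$ is constant and there is a constant $p$ such that
\begin{gather}
u''+2f=p,\label{e:s1}\\
k(\kappa^{2}uu'+pu'-3ff')=0,\label{e:s2}\\
f'''+4\mu f'-12kufu'-2\kappa^{2}u'=0.\label{e:s3}
\end{gather}
\end{lemma}

\begin{proof}
We have $g(B,T)=-\kappa^{2}$ and $g(B,A)=\frac{1}{2}(\kappa^{2})'$, so $g(\nabla_{T}B,T)=-\frac{3}{2}(\kappa^{2})'$. The right side of \eqref{e:bih} is orthogonal to $T$. Hence $\kappa$ is constant and $g(B,A)=0$.

From \eqref{e:sasaki} we get
$$
\nabla_{T}\varphi T=\xi-uT+\varphi A,\qquad \nabla_{T}\varphi A=-u'T+\varphi B.
$$
Differentiating $\eta(A)=u'$ and $g(A,\varphi T)=f$ we find
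\begin{equation}\label{e:B}
\eta(B)=u''+f,\qquad g(B,\varphi T)=f'-u'.
\end{equation}
Therefore $\eta(\nabla_{T}B)=(\eta(B))'+g(B,\varphi T)=u'''+2f'-u'$. On the other hand, \eqref{e:bih} gives $\eta(\nabla_{T}B)=-u'$, and \eqref{e:s1} follows.

Next, \eqref{e:bih} and \eqref{e:B} imply
\begin{align*}
|B|^{2}&=-g(\nabla_{T}B,A)=\mu\kappa^{2}-k(u')^{2}+3kf^{2},\\
\tfrac{1}{2}(|B|^{2})'&=g(\nabla_{T}B,B)=k(\kappa^{2}uu'+u'u''+4fu'-3ff').
\end{align*}
The first line gives $\frac{1}{2}(|B|^{2})'=k(-\kappa^{2}uu'-u'u''+3ff')$. Comparing with the second and using \eqref{e:s1}, we obtain \eqref{e:s2}.

Finally, let $h=g(B,\varphi A)$. The derivative of the second relation in \eqref{e:B} is
$$
f''-u''=-\mu f-3k\sigma f+(u''+f)+\kappa^{2}u+h,
$$
that is,
$$
h=f''-2u''+4k\sigma f-\kappa^{2}u.
$$
As $g(T,\varphi A)=-f$ and $g(\varphi T,\varphi A)=-uu'$, we also have
$$
h'=g(\nabla_{T}B,\varphi A)-u'g(B,T)=4kufu'+\kappa^{2}u'.
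$$
The last two equations, together with $u'''=-2f'$, yield \eqref{e:s3}.
\end{proof}

When $k\neq 0$ this system is overdetermined, and we can prove

\begin{theorem}\label{t:angle}
Let $\gamma$ be a proper-biharmonic curve in a Sasakian space form $N^{2n+1}(c)$, $c\neq 1$. Then $\eta(T)$ and $g(\nabla_{T}T,\varphi T)$ are constant.
\end{theorem}

\begin{proof}
By \eqref{e:s1} it suffices to show that $u$ is constant. Suppose that $u'\neq 0$ on some interval. We take $u$ as a coordinate there and denote the derivatives with respect to it by subscripts. Since $k\neq0$ and $\kappa>0$, equation \eqref{e:s2} integrates to
$$
f^{2}=S,\qquad S=mv^{2}+d,\qquad m=\frac{\kappa^{2}}{3}>0,\qquad v=u+\frac{p}{\kappa^{2}},
$$
where $d$ is a constant. After shrinking the interval we may assume $vf\neq 0$, and then
$$
f_{u}=\frac{mv}{f},\qquad f_{uu}=\frac{md}{f^{3}},\qquad f_{uuu}=-\frac{3m^{2}d\,v}{f^{5}}.
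$$
Put $y=(u')^{2}$. From \eqref{e:s1} we have
\begin{equation}\label{e:y}
y_{u}=2p-4f
\end{equation}
and $f'''=u'\{f_{uuu}y+3f_{uu}(p-2f)-2f_{u}^{2}\}$. Multiplying \eqref{e:s3} by $f^{5}/u'$ we obtain
\begin{equation}\label{e:W}
3m^{2}d\,v\,y=W_{0}-W_{1}f,
\end{equation}
where
\begin{align*}
W_{0}&=3pmd\,S+4(\delta-ku^{2})mvS^{2}-12kuS^{3},\\
W_{1}&=2S(3md+m^{2}v^{2}+\kappa^{2}S)
\end{align*}
are polynomials in $u$. The leading term of $W_{0}$ is $-16km^{3}u^{7}\neq 0$, and $\deg W_{1}=4$.

If $d=0$, then $f=\pm\sqrt{m}\,v$ and \eqref{e:W} reads $W_{0}=W_{1}f$. This is impossible, since the two sides have degrees $7$ and $5$.

If $d\neq 0$, then $S$ has simple complex roots and is not the square of a rational function. Thus $1$ and $f$ are linearly independent over the field $\mathbb{R}(u)$. By \eqref{e:W}, $y=y_{0}+y_{1}f$ with $y_{0},y_{1}\in\mathbb{R}(u)$ and $y_{0}=W_{0}/(3m^{2}d\,v)$. Since $f_{u}=(mv/S)f$, the derivative of $y_{1}f$ belongs to $\mathbb{R}(u)f$, and \eqref{e:y} gives $(y_{0})_{u}=2p$. Hence $\deg W_{0}\leq 2$, again a contradiction.
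\end{proof}

\begin{remark}
The hypothesis $c\neq 1$ cannot be dropped. The circle $\gamma(s)=\frac{1}{\sqrt{2}}(\cos(\sqrt{2}s)+\ii,\sin(\sqrt{2}s))$ is proper-biharmonic in $\mathbb{S}^{3}(1)$ and has $u=-\frac{1}{\sqrt{2}}\sin(\sqrt{2}s)$. For $c=1$ the metric has constant sectional curvature, and the classification is that of \cite{CMO}.
\end{remark}

From now on $u$ is constant. If $u=\pm1$ then $\gamma$ is a geodesic, so we assume $|u|<1$. For $f\in\mathbb{R}$ we introduce the cubic polynomial
\begin{equation}\label{e:P}
P(\lambda)=(\lambda^{2}-\mu)(\lambda-u)-(3k-1)f.
\end{equation}

\begin{proposition}\label{p:normal}
A curve in $N^{2n+1}(c)$ with constant $u\in(-1,1)$ is biharmonic if and only if there exist a constant $f$, distinct real roots $\lambda_{1},\dots,\lambda_{r}$ of $P$, positive numbers $w_{1},\dots,w_{r}$ and a unitary system $E_{1},\dots,E_{r}$ of sections of $\mathcal{D}$ along the curve, such that
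\begin{equation}\label{e:normal}
T=\sum_{j=1}^{r}\sqrt{w_{j}}\,E_{j}+u\xi,\qquad DE_{j}=\ii\lambda_{j}E_{j},
\end{equation}
and the first two of the relations
\begin{equation}\label{e:moments}
\sum_{j}w_{j}=\sigma,\qquad \sum_{j}w_{j}(\lambda_{j}-u)=f,\qquad \sum_{j}w_{j}(\lambda_{j}-u)^{2}=\kappa^{2}
\end{equation}
hold. In this case $f=g(A,\varphi T)$ and the third relation gives the curvature $\kappa$.
\end{proposition}

\begin{proof}
Using a $D$-parallel unitary frame, we regard the sections of $\mathcal{D}$ as maps $I\to\mathbb{C}^{n}$ and $D$ as $d/ds$. By \eqref{e:D} and \eqref{e:B}, the latter being valid for any curve,
$$
A=DX-\ii uX,\qquad B=DA+f\xi,\qquad \nabla_{T}B=D^{2}A-\ii fX+2f'\xi.
$$
So \eqref{e:bih} holds if and only if $f=g(A,\varphi T)$ is constant and $D^{2}A+\mu A+\ii(3k-1)fX=0$, that is,
\begin{equation}\label{e:linear}
P(-\ii D)X=0.
\end{equation}
If \eqref{e:normal} holds, then $A=\ii\sum_{j}\sqrt{w_{j}}(\lambda_{j}-u)E_{j}$. This proves the sufficiency and the last assertion.

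Conversely, let the curve be biharmonic. By \eqref{e:linear}, $X$ is an exponential polynomial. The identities
$$
\langle X,X\rangle=\sigma,\qquad \langle DX,X\rangle=\ii(f+u\sigma)
$$
extend from $I$ to $\mathbb{R}$ by analyticity. In particular $X$ is bounded on $\mathbb{R}$, and so $X=\sum_{j=1}^{r}e^{\ii\lambda_{j}s}v_{j}$, where the $\lambda_{j}$ are distinct real roots of $P$ and the $v_{j}$ are non-zero constant vectors. For each $\omega>0$, the coefficients of $e^{\ii\omega s}$ in the two identities give
$$
\sum_{\lambda_{j}-\lambda_{l}=\omega}\langle v_{j},v_{l}\rangle=0,\qquad \sum_{\lambda_{j}-\lambda_{l}=\omega}\lambda_{j}\langle v_{j},v_{l}\rangle=0.
$$
As $r\leq 3$, these sums have at most two terms, and two such terms have different $\lambda_{j}$. Hence $\langle v_{j},v_{l}\rangle=0$ for $j\neq l$, and we take $w_{j}=|v_{j}|^{2}$ and $E_{j}=e^{\ii\lambda_{j}s}v_{j}/|v_{j}|$.
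\end{proof}

It remains to decide which triples $(u,f,\kappa)$ occur. Consider the matrix
$$
G=\begin{pmatrix}
\sigma&f&\kappa^{2}+uf\\
f&\kappa^{2}&4k\sigma f-u\kappa^{2}\\
\kappa^{2}+uf&4k\sigma f-u\kappa^{2}&\mu\kappa^{2}+(3k-1)f^{2}
\end{pmatrix}
$$
and the set
$$
\mathcal{M}_{n}(c)=\{(u,f,\kappa)\in(-1,1)\times\mathbb{R}\times(0,\infty):\ G\geq 0,\ \rank G\leq n\},
$$
where $G\geq0$ means that $G$ is positive semidefinite. Our main result is

\begin{theorem}\label{t:class}
Let $c\neq 1$ and $n\geq 1$.

\noindent 1) Along any proper-biharmonic curve in $N^{2n+1}(c)$, the triple
$$
(u,f,\kappa)=\big(\eta(T),\,g(\nabla_{T}T,\varphi T),\,|\nabla_{T}T|\big)
$$
is constant and belongs to $\mathcal{M}_{n}(c)$. The curve satisfies \eqref{e:normal} with $r=\rank G$, and it is a helix of order at most $2r+1\leq 7$.

\noindent 2) Any proper-biharmonic curve in $\widetilde{N}^{2n+1}(c)$ extends to $\mathbb{R}$ as an orbit of a one-parameter group of automorphisms. The map $\gamma\mapsto(u,f,\kappa)$ is a bijection from the set of congruence classes of proper-biharmonic curves $\gamma:\mathbb{R}\to\widetilde{N}^{2n+1}(c)$ onto $\mathcal{M}_{n}(c)$.

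\noindent For $c=1$, both statements hold for the curves with constant $\eta(T)$.
\end{theorem}

\begin{proof}
Fix $(u,f,\kappa)$ with $|u|<1$ and $\kappa>0$. We solve \eqref{e:moments} by the classical argument for finite moment problems. Let $L$ be the linear form on the algebra $\mathcal{A}=\mathbb{R}[\lambda]/(P)$ defined by
$$
L(1)=\sigma,\qquad L(\lambda-u)=f,\qquad L((\lambda-u)^{2})=\kappa^{2}.
$$
For real roots $\lambda_{j}$ of $P$, the relations \eqref{e:moments} say that
\begin{equation}\label{e:L}
L(q)=\sum_{j}w_{j}q(\lambda_{j}),\qquad q\in\mathcal{A}.
\end{equation}
In $\mathcal{A}$ we have $\lambda^{2}(\lambda-u)=\mu(\lambda-u)+(3k-1)f$, and therefore
\begin{align*}
L(\lambda(\lambda-u))&=\kappa^{2}+uf,\\
L(\lambda(\lambda-u)^{2})&=\mu f+(3k-1)\sigma f-u(\kappa^{2}+uf)=4k\sigma f-u\kappa^{2},\\
L(\lambda^{2}(\lambda-u)^{2})&=\mu\kappa^{2}+(3k-1)f^{2}.
\end{align*}
Thus $G$ is the matrix of the bilinear form $L(q_{1}q_{2})$ in the basis $1$, $\lambda-u$, $\lambda(\lambda-u)$.

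If \eqref{e:L} holds with $r$ distinct real roots and positive $w_{j}$, then $G\geq 0$ and $\rank G=r$. Conversely, let $G\geq 0$. The quotient of $\mathcal{A}$ by the kernel of the bilinear form is a Euclidean space. Multiplication by $\lambda$ induces on it a self-adjoint operator annihilated by $P$, and decomposing the class of $1$ into eigenvectors gives \eqref{e:L} with real roots and positive $w_{j}$. The pairs $(\lambda_{j},w_{j})$ are unique up to order, because the evaluations at distinct roots are linearly independent.

Together with Theorem \ref{t:angle} and Proposition \ref{p:normal}, this proves 1), except for the assertion about helices. By \eqref{e:D} and \eqref{e:normal},
\begin{equation}\label{e:Omega}
\begin{gathered}
\nabla_{T}E_{j}=\lambda_{j}\,\ii E_{j},\qquad \nabla_{T}(\ii E_{j})=-\lambda_{j}E_{j}+\sqrt{w_{j}}\,\xi,\\
\nabla_{T}\xi=-\sum_{j}\sqrt{w_{j}}\,\ii E_{j}.
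\end{gathered}
\end{equation}
So $\nabla_{T}$ acts on the $2r+1$ orthonormal fields $E_{j},\ii E_{j},\xi$ by a constant skew-symmetric matrix $\Omega$, and $T$ has constant components. The orthonormalization of $T,\Omega T,\Omega^{2}T,\dots$ is then a Frenet frame with constant curvatures and at most $2r+1$ vectors.

To prove 2), take a point of $\mathcal{M}_{n}(c)$ with its pairs $(\lambda_{j},w_{j})$, and set $\lambda_{j}=w_{j}=0$ for $r<j\leq n$. The equations \eqref{e:normal}, written for $(\gamma,E_{1},\dots,E_{n})$, define a vector field on the bundle of unitary frames of $\mathcal{D}$ which is invariant under automorphisms. If we identify this bundle with the automorphism group, the vector field is left invariant. Its integral curves are therefore defined on $\mathbb{R}$, are orbits of one-parameter groups, and are congruent to each other. By Proposition \ref{p:normal}, they project to proper-biharmonic curves with the given triple. Every such curve arises in this way, since the system $E_{1},\dots,E_{r}$ can be completed to a unitary frame by $D$-parallel sections.
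\end{proof}

As a first application, we find the exact range of the angle. For $n=1$ this recovers the condition in \cite{CMOP}.

\begin{theorem}\label{t:range}
Let $c\neq 1$ and $\theta\in(0,\pi)$. There exists a proper-biharmonic curve in $N^{2n+1}(c)$ with $\eta(T)=\cos\theta$ if and only if either

a) $n=1$ and $1+(c-2)\sin^{2}\theta\geq 0$, or

b) $n\geq 2$ and $4+(c-1)\sin^{2}\theta>0$.
\end{theorem}

\begin{proof}
For $r=1$ we have $w_{1}=\sigma$, $f=\sigma(\lambda_{1}-u)$ and $\kappa^{2}=\sigma(\lambda_{1}-u)^{2}$. If $\lambda_{1}\neq u$, the equation $P(\lambda_{1})=0$ becomes
\begin{equation}\label{e:r1}
\lambda_{1}^{2}=u^{2}+4k\sigma=1+(c-2)\sigma.
\end{equation}
Since $k\neq 0$, a solution of \eqref{e:r1} is never equal to $u$. This settles the case $n=1$.

Let $n\geq 2$. The condition in b) is $\mu>0$. If $\mu\leq 0$, then $k\leq -1$, and $G_{33}\geq 0$ forces $G_{33}=f=0$. But then $G_{13}=\kappa^{2}\neq 0$, so $G$ is not positive semidefinite.

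Now assume $\mu>0$. Reversing the orientation, we may suppose $u\geq 0$. For $f=0$, the number $-\sqrt{\mu}$ is a simple root of $P$. So, for small $f<0$, there is a real root $\lambda_{1}<u+f/\sigma$. There is also a root $\lambda_{2}>u$. If $\delta>0$, it lies near the simple root $\sqrt{\mu}>u$ of the unperturbed polynomial, and if $\delta\leq 0$, it exists because $P(u)=(1-3k)f<0$. As $u+f/\sigma\in(\lambda_{1},\lambda_{2})$, the first two equations in \eqref{e:moments} have a positive solution $(w_{1},w_{2})$. The resulting triple belongs to $\mathcal{M}_{2}(c)$.
\end{proof}

For $c\leq -3$ we shall need the following sign conditions.

\begin{lemma}\label{l:sign}
If $c\leq -3$ and $(u,f,\kappa)\in\mathcal{M}_{n}(c)$, then $uf<0$ and $u(\lambda_{j}+u)>0$ for all $j$.
\end{lemma}

\begin{proof}
If $f=0$, then $\det G=\kappa^{4}(\delta\sigma^{2}-\kappa^{2})<0$. So $f\neq 0$. Evaluating the quadratic form $G$ on $(0,u,1)$ gives
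$$
\delta\sigma\kappa^{2}+8k\sigma uf+(3k-1)f^{2}\geq 0,
$$
and $uf<0$ follows from $k\leq -1$. Suppose $u>0$, the other case being obtained by reversing the orientation. Then $(\lambda_{j}^{2}-\mu)(\lambda_{j}-u)=(3k-1)f>0$. Since $\mu\leq u^{2}$, this excludes $\lambda_{j}\leq -u$.
\end{proof}

\begin{remark}
In particular, the case $\nabla_{T}T\perp\varphi T$ in $\mathbb{R}^{2n+1}(-3)$, considered in \cite[Section 4]{F2}, does not occur. For circles this can also be seen from \eqref{e:B}, which gives $f=-\kappa^{2}u$.
\end{remark}

We now turn to the parametric equations. Applying $L$ to the identity
$$
\frac{P(\zeta)-P(\lambda)}{\zeta-\lambda}=\zeta^{2}-\mu+\zeta(\lambda-u)+\lambda(\lambda-u),
$$
we obtain
\begin{equation}\label{e:weights}
\sum_{j=1}^{r}\frac{w_{j}}{\zeta-\lambda_{j}}=\frac{\sigma(\zeta^{2}-\mu)+f(\zeta+u)+\kappa^{2}}{P(\zeta)}.
\end{equation}
Thus the $\lambda_{j}$ and $w_{j}$ are the poles and residues of an explicit rational function. Using $\mu=u^{2}+\delta\sigma$, we deduce
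\begin{equation}\label{e:QP}
\zeta+u-\delta\sum_{j=1}^{r}\frac{w_{j}}{\zeta-\lambda_{j}}=\frac{Q(\zeta)}{P(\zeta)},
\end{equation}
where
$$
Q(\zeta)=(\zeta^{2}-\mu)^{2}-(c-1)f(\zeta+u)-\frac{c+3}{4}\kappa^{2}.
$$

\begin{theorem}\label{t:quadric}
Let $c\neq -3$ and $(u,f,\kappa)\in\mathcal{M}_{n}(c)$.

\noindent 1) The proper-biharmonic curves of $\Sigma(c)$ with this triple are
$$
z(s)=e^{-\ii kus}\sum_{Q(\zeta)=0}\Res_{\zeta}\bigg[e^{\ii\zeta s}\,\frac{P(\zeta)}{Q(\zeta)}\Big(z_{0}-\ii\sum_{j=1}^{r}\frac{\sqrt{w_{j}}}{\zeta-\lambda_{j}}\,e_{j}\Big)\bigg],
$$
where $z_{0}\in\Sigma(c)$, $\{e_{1},\dots,e_{r}\}$ is a unitary system in $z_{0}^{\perp}$, and the first sum is taken over the distinct complex roots of $Q$.

\noindent 2) If $c>-3$, then
$$
\frac{P(\zeta)}{Q(\zeta)}=\sum_{l=0}^{r}\frac{\rho_{l}}{\zeta-\zeta_{l}}
$$
with distinct real $\zeta_{l}$ and positive $\rho_{l}$. The proper-biharmonic curves of $\mathbb{S}^{2n+1}(c)$ with the given triple are
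\begin{equation}\label{e:sphere}
\gamma(s)=\sum_{l=0}^{r}\sqrt{\rho_{l}}\,\exp\big(\ii(\zeta_{l}-ku)s\big)\,\varepsilon_{l},
\end{equation}
where $\{\varepsilon_{0},\dots,\varepsilon_{r}\}$ is a constant unitary system in $\mathbb{C}^{n+1}$.
\end{theorem}

\begin{proof}
By \eqref{e:Dmodel}, the equations \eqref{e:normal} become the linear system
$$
z'=\sum_{j}\sqrt{w_{j}}\,E_{j}-\ii\delta uz,\qquad E_{j}'=\ii(\lambda_{j}-ku)E_{j}-\delta\sqrt{w_{j}}\,z.
$$
Let $z_{0}=z(0)$ and $e_{j}=E_{j}(0)$, and define an operator $K$ on $V=\Span_{\mathbb{C}}\{z_{0},e_{1},\dots,e_{r}\}$ by
$$
Kz_{0}=-uz_{0}-\ii\sum_{j}\sqrt{w_{j}}\,e_{j},\qquad Ke_{j}=\lambda_{j}e_{j}+\ii\delta\sqrt{w_{j}}\,z_{0}.
$$
Since $\langle z_{0},z_{0}\rangle=1/\delta$, this operator is self-adjoint, and the solution of the system is
\begin{equation}\label{e:exp}
z(s)=\exp\big(\ii s(K-ku)\big)z_{0}.
\end{equation}
From \eqref{e:QP} we get
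$$
(\zeta-K)\Big(z_{0}-\ii\sum_{j}\frac{\sqrt{w_{j}}}{\zeta-\lambda_{j}}\,e_{j}\Big)=\frac{Q(\zeta)}{P(\zeta)}\,z_{0}.
$$
This determines $(\zeta-K)^{-1}z_{0}$, and 1) follows from Cauchy's formula $\exp(\ii sK)=\sum\Res\,e^{\ii\zeta s}(\zeta-K)^{-1}$. As the $\lambda_{j}$ are distinct, the vectors $(\zeta-K)^{-1}z_{0}$ span $V$, so $z_{0}$ is a cyclic vector of $K$.

If $c>-3$, the Hermitian form is positive definite. Hence $K$ has $r+1$ distinct real eigenvalues $\zeta_{l}$, and $\sqrt{\delta}z_{0}=\sum_{l}\sqrt{\rho_{l}}\,\varepsilon_{l}$, where $\rho_{l}>0$ and $\{\varepsilon_{l}\}$ is a unitary basis of eigenvectors. Then
$$
\sum_{l}\frac{\rho_{l}}{\zeta-\zeta_{l}}=\delta\langle(\zeta-K)^{-1}z_{0},z_{0}\rangle=\frac{P(\zeta)}{Q(\zeta)},
$$
and \eqref{e:exp} gives \eqref{e:sphere}. Every unitary system occurs, because $U(n+1)$ acts by automorphisms.
\end{proof}

\begin{theorem}\label{t:heis}
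Up to congruence, the proper-biharmonic curves of $\mathbb{R}^{2n+1}(-3)=\mathbb{C}^{n}\times\mathbb{R}$ are
$$
\gamma(s)=\bigg(\sum_{j=1}^{r}\frac{\sqrt{w_{j}}}{\lambda_{j}+u}\,e^{\ii(\lambda_{j}+u)s}e_{j},\ \Big(u-\frac{\kappa^{2}}{4f}\Big)s\bigg),
$$
where $(u,f,\kappa)\in\mathcal{M}_{n}(-3)$ and $\{e_{j}\}$ is the canonical basis of $\mathbb{C}^{n}$.
\end{theorem}

\begin{proof}
The denominators do not vanish, by Lemma \ref{l:sign}. Put $E_{j}=\ii e^{\ii(\lambda_{j}+u)s}e_{j}$. The $\mathcal{D}$-component of $\gamma'$ is $\sum_{j}\sqrt{w_{j}}E_{j}$, and \eqref{e:Dmodel} with $k=-1$ gives $DE_{j}=\ii\lambda_{j}E_{j}$. Since $\mu=u^{2}$, formula \eqref{e:weights} at $\zeta=-u$ shows that $\sum_{j}w_{j}/(\lambda_{j}+u)=-\kappa^{2}/(4f)$. Hence
$$
\eta(\gamma')=u-\frac{\kappa^{2}}{4f}-\sum_{j}\frac{w_{j}}{\lambda_{j}+u}=u.
$$
So \eqref{e:normal} holds, and we conclude by Theorem \ref{t:class}.
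\end{proof}

These formulas also decide the existence of closed curves.

\begin{proposition}
The space $\widetilde{N}^{2n+1}(c)$ contains periodic proper-biharmonic curves if and only if $c>-3$.
\end{proposition}

\begin{proof}
Let $c>-3$. Take $r=1$, $u$ close to $1$, and $\lambda_{1}$ the negative solution of \eqref{e:r1}. By \eqref{e:QP}, $\zeta_{0}<\zeta_{1}$ are the roots of $(\zeta+u)(\zeta-\lambda_{1})=\delta\sigma$, and both tend to $-1$ as $u\to 1$. The ratio $(\zeta_{0}-ku)/(\zeta_{1}-ku)$ is continuous in $u$, differs from $1$ and tends to $1$. It therefore takes infinitely many rational values, and for these the curve \eqref{e:sphere} is periodic.

If $c=-3$, then $u-\kappa^{2}/(4f)\neq 0$ by Lemma \ref{l:sign}, so the curves in Theorem \ref{t:heis} are unbounded.

Let $c<-3$. We may assume $u>0$, and then $\lambda_{j}>-u>ku$. The characteristic polynomial of $K$ is $\prod_{j}(\zeta-\lambda_{j})$ times the left side of \eqref{e:QP}. At $\zeta=ku$ the latter equals $\delta\big(u+\sum_{j}w_{j}/(\lambda_{j}-ku)\big)\neq 0$, so $ku$ is not an eigenvalue of $K$. A curve of period $\ell$ in $\widetilde{N}^{2n+1}(c)$ would project to a null-homotopic loop \eqref{e:exp} in $\Sigma(c)$. As $z_{0}$ is cyclic, $\exp(\ii\ell(K-ku))$ would be the identity. Then $K$ has real eigenvalues and $V$ is the orthogonal sum of its eigenspaces. Since $\langle z_0,z_0\rangle<0$, there is an eigenvector $v$, $Kv=\zeta v$, with $\langle v,v\rangle<0$. The function $\langle\cdot,v\rangle$ has no zeros on $\Sigma(c)$, and $\langle z(s),v\rangle=e^{\ii(\zeta-ku)s}\langle z_{0},v\rangle$ has non-zero winding number. This is a contradiction.
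\end{proof}

\section{Biharmonic submanifolds in Sasakian manifolds}

It was proved in \cite{FO} that, in a strictly regular Sasakian space form, the flow of $\xi$ turns a proper-biharmonic integral submanifold into a proper-biharmonic anti-invariant one. The only property needed is that $\xi$ is a unit Killing vector field.

\begin{theorem}\label{t:flow}
Let $\xi$ be a unit Killing vector field on a Riemannian manifold $N$, with local flow $\{\phi_{t}\}$, and let $\psi:(M,g_{M})\to N$ be any map. Consider $F(t,p)=\phi_{t}(\psi(p))$ on its domain in $(\mathbb{R}\times M,dt^{2}+g_{M})$. Then
$$
\tau(F)=d\phi_{t}(\tau(\psi)),\qquad \tau_{2}(F)=d\phi_{t}(\tau_{2}(\psi)).
$$
In particular, if $M$ is an integral submanifold of an arbitrary Sasakian manifold, then $F$ is an anti-invariant Riemannian immersion, and it is proper-biharmonic if and only if $M$ is.
\end{theorem}

\begin{proof}
The orbits of a unit Killing vector field are geodesics, and each $\phi_{t}$ is a local isometry. Since the metric of the domain is a product, we get
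$$
\tau(F)=\nabla_{\xi}\xi+\tau(\phi_{t}\circ\psi)=d\phi_{t}(\tau(\psi))
$$
and then
$$
\tau_{2}(F)=\nabla^{F}_{\frac{\partial}{\partial t}}\nabla^{F}_{\frac{\partial}{\partial t}}\tau(F)-R^{N}(\xi,\tau(F))\xi+d\phi_{t}(\tau_{2}(\psi)).
$$
For fixed $p$, the field $t\mapsto d\phi_{t}(\tau(\psi)_{p})$ is the variation field of a family of orbits of $\xi$. It is thus a Jacobi field, and the first two terms on the right cancel.

If $M$ is an integral submanifold, then $\eta$ and $d\eta$ vanish on it. So $\xi$ and $\varphi(TM)$ are orthogonal to $TM$. The flow preserves the Sasakian structure, and the last assertion follows.
\end{proof}

\section{Proper-biharmonic Legendre curves and Hopf cylinders in $\mathbb{S}^{7}(c)$}

We now take $u=0$, so that $\sigma=1$ and $\mu=\delta$. By Lemma \ref{l:sign} we must have $c>-3$. By \eqref{e:sphere}, a proper-biharmonic curve of $\mathbb{S}^{2n+1}(c)$ lies in a totally geodesic $\mathbb{S}^{2r+1}(c)$ with $r\leq 3$. All proper-biharmonic Legendre curves are therefore found in $\mathbb{S}^{7}(c)$.

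The condition $G\geq 0$ is equivalent to
\begin{equation}\label{e:schur}
\begin{pmatrix}
\kappa^{2}-f^{2}&f(4k-\kappa^{2})\\
f(4k-\kappa^{2})&\delta\kappa^{2}+(3k-1)f^{2}-\kappa^{4}
\end{pmatrix}\geq 0.
\end{equation}
This matrix has rank $r-1$ and determinant
$$
\det G=\kappa^{4}(\delta-\kappa^{2})+f^{2}\big((10k-2)\kappa^{2}-16k^{2}\big)-(3k-1)f^{4}.
$$
For $f=0$ we obtain $\kappa^{2}\leq\frac{c+3}{4}$, and for $f^{2}=\kappa^{2}$ we obtain $\kappa^{2}=c-1$. When $c\neq 1$, these are Cases II and III of \cite{FO}. Case IV is $0<f^{2}<\kappa^{2}$, and for it we have

\begin{theorem}\label{t:legendre}
Let $c>-3$, $c\neq 1$, and $0<f^{2}<\kappa^{2}$. A proper-biharmonic Legendre curve with $g(\nabla_{T}T,\varphi T)=f$ and $|\nabla_{T}T|=\kappa$ exists in $N^{2n+1}(c)$ if and only if either $\det G=0$ and $n\geq 2$, or $\det G>0$ and $n\geq 3$. In $\mathbb{S}^{2n+1}(c)$ it is given by \eqref{e:sphere}. It is a helix of order

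a) $4$, if $\frac{7}{3}<c<5$, $\kappa^{2}=\frac{c+3}{4}$ and $f^{2}=\frac{5-c}{2}$;

b) $6$, if $\frac{7}{3}<c<5$, $\kappa^{2}=\frac{c+3}{4}$ and $f^{2}<\frac{5-c}{2}$;

c) $5$ or $7$ in all other cases, according as $\det G=0$ or $\det G>0$.

\noindent The orders $5$ and $7$ occur for every $c>-3$, $c\neq 1$.
\end{theorem}

\begin{proof}
The existence statement follows from Theorem \ref{t:class} and \eqref{e:schur}, with $r=2$ if $\det G=0$ and $r=3$ if $\det G>0$.

The order of the helix is the dimension of the smallest $\Omega$-invariant subspace $W$ containing $T$, where $\Omega$ is given by \eqref{e:Omega}. The operator $\Omega$ maps each of the spaces $V_{+}=\Span_{\mathbb{R}}\{E_{j},\xi\}$ and $V_{-}=\Span_{\mathbb{R}}\{\ii E_{j}\}$ into the other. It is injective on $V_{-}$, because at most one $\lambda_{j}$ is zero and all $w_j$ are positive. Equation \eqref{e:bih} reads $\Omega^{3}T+\delta\Omega T=-3kf\varphi T$, so $\varphi T\in W$. Hence $W$ contains $\varphi T$, $\Omega T$ and $-\Omega^{2}\varphi T-\varphi T$, that is, the vectors
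$$
\sum_{j}\lambda_{j}^{m}\sqrt{w_{j}}\,\ii E_{j},\qquad m=0,1,2.
$$
These span $V_{-}$, and therefore $W=V_{-}\oplus(\Omega V_{-}+\mathbb{R}T)$. The order is $2r$ if $T\in\Omega V_{-}$, and $2r+1$ otherwise.

By \eqref{e:Omega}, $T\in\Omega V_{-}$ if and only if all $\lambda_{j}$ are non-zero and $\sum_{j}w_{j}/\lambda_{j}=0$. If $3k=1$, a non-zero root of $P$ satisfies $1/\lambda_{j}=\lambda_{j}/\delta$, so the sum would be $f/\delta\neq 0$. If $3k\neq 1$, the roots are non-zero and
$$
\sum_{j}\frac{w_{j}}{\lambda_{j}}=\sum_{j}\frac{w_{j}(\lambda_{j}^{2}-\delta)}{(3k-1)f}=\frac{\kappa^{2}-\delta}{(3k-1)f}.
$$
Thus the order is even exactly when $3k\neq 1$ and $\kappa^{2}=\delta$. For $\kappa^{2}=\delta$ we have
\begin{equation}\label{e:even}
\det G=(3k-1)f^{2}\big(2(1-k)-f^{2}\big).
\end{equation}
If $3k<1$ this is negative, since $f^{2}<1+k<2(1-k)$. If $3k>1$, then $\det G\geq 0$ means $f^{2}\leq 2(1-k)=\frac{5-c}{2}$. This proves a), b) and c).

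Finally, if $0<\kappa^{2}<\delta$ and $f\neq 0$ is small, then $\det G>0$ and the order is $7$. At $(\kappa^{2},f)=(\delta,0)$ the function $\det G$ vanishes and its derivative with respect to $\kappa^{2}$ is $-\delta^{2}$. So the equation $\det G=0$ has a solution $\kappa^{2}$ near $\delta$ for each small $f\neq 0$. By \eqref{e:even}, for $f$ small enough this solution differs from $\delta$ unless $3k=1$. The order is then $5$.
\end{proof}

\begin{remark}
The necessity of the conditions in a) for a curve of order $4$ was proved in \cite{FO2}.
\end{remark}

\begin{remark}
For an example, let $c=\frac{7}{3}$, $b=\sqrt{8/45}$, $f=-\frac{4}{3}b$ and $\kappa^{2}=\frac{172}{225}$. Then $\det G=(\frac{4}{3}-\kappa^{2})(\kappa^{4}-\frac{4}{3}f^{2})>0$ and
$$
P(\zeta)=\zeta\Big(\zeta^{2}-\frac{4}{3}\Big),\qquad Q(\zeta)=(\zeta+4b)(\zeta+b)(\zeta-2b)(\zeta-3b).
$$
We obtain the closed proper-biharmonic Legendre helix of order $7$
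$$
\gamma(s)=\Big(\sqrt{\tfrac{17}{63}}\,e^{-4\ii bs},\ \sqrt{\tfrac{13}{72}}\,e^{-\ii bs},\ \sqrt{\tfrac{7}{18}}\,e^{2\ii bs},\ \sqrt{\tfrac{9}{56}}\,e^{3\ii bs}\Big)
$$
in $\mathbb{S}^{7}(\frac{7}{3})$.
\end{remark}

We end with the \textit{Hopf cylinders}, by which we mean the surfaces tangent to $\xi$. As observed in \cite{FO} and \cite{FO2}, their biharmonicity reduces to that of Legendre curves, so we can now write all of them down.

\begin{proposition}
If $c\leq -3$, there are no proper-biharmonic Hopf cylinders in $N^{2n+1}(c)$. If $c>-3$, a Hopf cylinder in $\mathbb{S}^{2n+1}(c)$ is proper-biharmonic if and only if it is locally given by
$$
F(t,s)=\sum_{l=0}^{r}\sqrt{\rho_{l}}\,\exp\big(\ii(\zeta_{l}s-\delta t)\big)\,\varepsilon_{l},
$$
where $(0,f,\kappa)\in\mathcal{M}_{n}(c)$ and $\zeta_{l}$, $\rho_{l}$, $\varepsilon_{l}$ are as in Theorem \ref{t:quadric}. Its mean curvature is constant and satisfies
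$$
|H|^{2}\leq\max\Big\{\frac{c+3}{16},\frac{c-1}{4}\Big\},
$$
and this bound is attained for every $n\geq 2$.
\end{proposition}

\begin{proof}
Locally the surface is $F(t,s)=\phi_{t}(\gamma(s))$, where $\gamma$ is a curve in it orthogonal to $\xi$. By Theorem \ref{t:flow}, it is proper-biharmonic if and only if $\gamma$ is, and $|H|=\kappa/2$. The first two assertions follow from Lemma \ref{l:sign} and from \eqref{e:sphere}, since $\phi_{t}(z)=e^{-\ii\delta t}z$. The diagonal entries in \eqref{e:schur} give
$$
\kappa^{2}\leq\delta+(3k-1)\frac{f^{2}}{\kappa^{2}}\leq\max\{\delta,4k\}.
$$
Equality holds for $f=0$, $\kappa^{2}=\delta$ when $c\leq\frac{7}{3}$, and for $f^{2}=\kappa^{2}=4k$ when $c\geq\frac{7}{3}$. These triples have $r=2$ and $r=1$, respectively.
\end{proof}

\end{document}
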